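\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\Hilb}{\operatorname{Hilb}^{sc}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\NN}{\mathcal N}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}

\title[Curves lying on a quartic del Pezzo surface]
{Non-reduced and embedded components of the Hilbert scheme
of curves lying on a quartic del Pezzo surface}
\author{Claude}
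\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which maximal families of smooth curves $C\subset\PP^4$ of degree
$d>8$ and genus $g$ on smooth quartic del Pezzo surfaces are irreducible
components of the Hilbert scheme, and we compute all their multiplicities.
If $r=h^1(\II_C(2))>0$, the family is a component if and only if $C$ is linearly
normal and $g\ge 2d-11$. Its multiplicity is then $4^r$, except that it is
$65$, $270$, $1148$ when $g=2d-11$ and $r=3,4,5$.
This removes the hypothesis $r=1$ from a theorem of Nasu, and corrects that
theorem on the line $g=2d-12$: the $55$-dimensional family of curves of degree
$14$ and genus $16$ proposed as an analogue of Mumford's example is an embedded
component. As an application we obtain non-reduced components from del Pezzo
surfaces of higher degree.
\end{abstract}

\maketitle

\section{Introduction}

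Let $\Hilb\PP^n$ be the Hilbert scheme of smooth connected curves in $\PP^n$.
Mumford \cite{Mumford} found a generically non-reduced component of $\Hilb\PP^3$
whose general member lies on a smooth cubic surface. Kleppe \cite{Kleppe87} and
Ellia \cite{Ellia} formulated a conjectural list of all such components, and Nasu
\cite{Nasu06,Nasu19} proved many cases of it by computing primary obstructions,
a method developed further by Mukai and Nasu \cite{MN}.
For $n\ge4$, non-reduced components have been obtained from curves on cones
\cite{CLM,CIK} and, recently, from curves of large degree on a $K3$ surface in
$\PP^5$ containing a line \cite{Nasu26}.

The closest earlier work is Nasu's paper \cite{Nasu25} on curves $C$ lying on a
smooth quartic del Pezzo surface $S\subset\PP^4$. Those of degree $d>8$ and genus
$g$ form finitely many maximal irreducible families $W$, each of dimension
$d+g+25$, indexed by the standard coordinates $(a;b_1,\dots,b_5)$ of the class of
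$C$ \cite[Theorem~1.1, Lemma~3.5]{Nasu25}. The closure $\overline W$ is a
generically smooth component if $H^1(\II_C(2))=0$, and it is too small to be a
component if $g<2d-12$. In the remaining range Nasu expects non-reduced
components, and he shows that linear normality of $C$ is necessary for this.
His main theorem \cite[Theorem~1.2]{Nasu25} asserts that $\overline W$ is a
non-reduced component if $g\ge2d-12$ and $h^1(\II_C(2))=1$.

The purpose of this paper is to settle the question for every $W$, and to find
the multiplicity, that is, the length of the local ring of $\Hilb\PP^4$ at the
generic point of $W$.

\begin{thm}\label{thm:main1}
Let $W$ be a maximal irreducible family of smooth connected curves of degree
$d>8$ and genus $g$ lying on smooth quartic del Pezzo surfaces in $\PP^4$. Let
$C$ be a general member and put $r=h^1(\II_C(2))$.
\begin{enumerate}
\item $\overline W$ is an irreducible component of $(\Hilb\PP^4)_{\red}$ if and
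only if either $r=0$, or $C$ is linearly normal and $g\ge 2d-11$.
\item If $\overline W$ is a component, then $r\le5$ and its multiplicity is
$4^r$, unless $g=2d-11$ and $r=3,4,5$. In these three cases the multiplicity is
$65$, $270$, $1148$, respectively.
\item If $\overline W$ is a component and we are not in these three cases, then
\[
\widehat\OO_{\Hilb\PP^4,[C]}\simeq
\frac{k[[t_1,\dots,t_{d+g+25},x_1,y_1,\dots,x_r,y_r]]}
{(x_i^2,\ x_iy_i,\ y_i^3\mid 1\le i\le r)}.
\]
\end{enumerate}
\end{thm}

For the linearly normal families that are not components, we find the dimension
of the Hilbert scheme.

\begin{thm}\label{thm:main2}
In the same notation, suppose that $C$ is linearly normal and $r>0$.
\begin{enumerate}
\item If $g<2d-12$, then $\dim_{[C]}\Hilb\PP^4=5d+1-g$.
\item If $g=2d-12$, then $\dim_{[C]}\Hilb\PP^4=5d+2-g=\dim W+1$.
\item If $g=2d-12$ and $r=1$, then
\[
\widehat\OO_{\Hilb\PP^4,[C]}\simeq k[[t_1,\dots,t_{d+g+25},x,y]]/(x^2,xy),
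\]
and $\overline W$ is an embedded component of $\Hilb\PP^4$.
\end{enumerate}
\end{thm}

Thus \cite[Theorem~1.2]{Nasu25} fails when $g=2d-12$. For $g>2d-12$ its statement
is true, but it depends on an obstruction of order three, since the primary
obstruction vanishes in the direction of $y_1$ (see Remark~\ref{rmk:correction}).
We do not use that theorem.

\begin{ex}\label{ex:main}
Let $E\subset S$ be a line and $C\in|-3K_S+2E|$, so that $(d,g)=(14,16)$, $r=1$
and $\dim W=55$. In \cite[Example~1.3]{Nasu25} this family is presented as an
analogue of Mumford's component. By Theorem~\ref{thm:main2} it is an embedded
component lying in a component of dimension $56$. A short proof that it is not
an irreducible component is given in Remark~\ref{rmk:short}.
\end{ex}

By inner projection, Theorem~\ref{thm:main1} also applies to del Pezzo surfaces
of higher degree. Here the \emph{$S$-maximal family} of $C\subset S$ is the closure of
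the image in $\Hilb\PP^n$ of the component of the Hilbert-flag scheme through
$(C,S)$. We do not claim that the following bound is sharp.

\begin{thm}\label{thm:main3}
Let $S\subset\PP^n$ be a smooth anticanonically embedded del Pezzo surface of degree
$n\ge5$, and $C\subset S$ a linearly normal smooth connected curve with $d>2n+1$
and $g\ge2d-2n-3$. Then the $S$-maximal family of $C$ is an irreducible component
of $(\Hilb\PP^n)_{\red}$ of dimension $d+g+n^2+9$. If $C.E=1$ for some line
$E\subset S$, then $\Hilb\PP^n$ is generically non-reduced along it.
\end{thm}

The proof of the first two theorems has three steps. We first show that the
Hilbert scheme is defined at $[C]$ by a matrix equation $VU=0$. For certain curves
in $\PP^3$, equations of this shape were obtained modulo cubic terms by Kleppe
\cite{Kleppe06}; see also \cite{Floystad}. Next we construct a flat family over the
ring in Theorem~\ref{thm:main1}\,(3), by carrying the infinitesimal deformations
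with poles of \cite{MN} to all orders. Finally we compute the leading terms of $V$.
The linear term is essentially Nasu's computation in \cite[\S4]{Nasu25}, from which
we also take the section $\theta$ and the cocycle $\kappa$ used below. The quadratic
term comes from a Schiffer variation of $C$ and gives the equations $y_i^3=0$.

The matrix equation is proved in \S\ref{sec:prelim}, and the other two steps
occupy \S\ref{sec:obstructed}. The three theorems are deduced in
\S\ref{sec:components}.

\subsection*{Notation and Conventions}
The ground field $k$ is algebraically closed of characteristic zero. We write
$H=-K_S$ for the hyperplane class, $N_C$ and $N_S$ for the normal bundles in
projective space, and $\mm$ for the maximal ideal of a local ring. A small
extension is a surjection of Artin local $k$-algebras whose kernel $\mathfrak a$
satisfies $\mm\mathfrak a=0$. Until \S\ref{subsec:higher}, $S\subset\PP^4$ is a
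smooth quartic del Pezzo surface and $C\subset S$ is a smooth connected curve of
degree $d>8$. We put
\[
r=h^1(\II_C(2)),\qquad h=h^1(\OO_C(2)),\qquad e=d+g+25,
\]
\[
\Pi=H^0(\II_S(2)),\qquad \Lambda=H^0(K_C(-2))=H^1(\OO_C(2))^\vee .
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{Curves on quartic del Pezzo surfaces}
We use the following standard facts (cf.\ \cite[\S2.1]{Nasu25}). A nef divisor on
$S$ is base point free and has no higher cohomology. If $Z$ is effective, the lines
$\ell$ with $Z.\ell<0$ are disjoint, the fixed part of $|Z|$ is
$-\sum_{Z.\ell<0}(Z.\ell)\ell$, and the moving part is nef. The sum of $H$ and any
set of disjoint lines is nef.

Since $d>8$, we have $H^0(\II_C(2))=\Pi$ and $h^0(\OO_C(2))=13+r$. By Riemann--Roch,
\begin{equation}\label{eq:RR}
h-r=g-2d+12 .
\end{equation}
Adjunction gives $\Lambda=H^0(S,C-3H)$ and $H^1(N_{C/S})=0$. So the sequence
\begin{equation}\label{eq:normal}
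0\longrightarrow N_{C/S}\longrightarrow N_C\overset{dq}{\longrightarrow}
\OO_C(2)\otimes\Pi^\vee\longrightarrow0
\end{equation}
is exact on global sections, and
\begin{equation}\label{eq:tangent}
h^0(N_C)=e+2r,\qquad H^1(N_C)\simeq\Lambda^\vee\otimes\Pi^\vee .
\end{equation}

\begin{lem}\label{lem:lines}
Suppose that $h>0$. Then $C$ is linearly normal if and only if it meets every line
on $S$. In that case exactly $r$ lines $E_1,\dots,E_r$ satisfy $C.E_i=1$. They are
disjoint, so $r\le5$, and $C-2H-\sum E_i$ is nef and big. Moreover
\[
|C-3H|=|D|+2\textstyle\sum E_i+F',
\]
where $D$ is nef, $D.E_i=0$, and $F'$ is a sum of disjoint lines not meeting the $E_i$.
\end{lem}

\begin{proof}
The divisor $C-3H$ is effective. Hence for $m=1,2$ the moving part $M$ of $|C-mH|$
is nef and big. It is trivial on the fixed part $F$, and $H^0(-M)=H^1(-M)=0$.
Therefore $h^1(\II_C(m))=h^1(S,-M-F)=h^0(\OO_F)$. All assertions now follow from the
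formula for the fixed part, since $C$ is nef.
\end{proof}

\subsection{Coordinates along a line}\label{subsec:coordinates}
In this subsection $C$ is linearly normal and $h>0$. Fix $E=E_i$ and put
$p=C\cap E$. All objects defined here receive the index $i$ when necessary.

Let $\pi$ be the contraction of $E$ to a point $P$. Choose $\theta\in H^0(S,H+E)$
without zeros on $E$. Choose an affine neighbourhood of $P$ with functions $s,c$
generating the ideal $\pp$ of $P$, such that $c=0$ defines $\pi(C)$ and $s$ is
\'etale on $\pi(C)$. Let $O\subset S$ be its inverse image. We may assume that $O$
meets neither the zeros of $\theta$ nor the other $E_j$. On $O$ we trivialize
$\OO_S(H+E)$ by $\theta$, so that $\Gamma(O,\OO_S(H))=\pp$.

The divisor $H-2E$ is not effective, because $H-E$ is nef and $(H-2E).(H-E)=-1$.
Hence $H^0(S,H)\to\pp/\pp^3$ is bijective, and there are homogeneous coordinates
\[
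f=(z_1,z_2,w_0,w_1,w_2)\equiv(s,c,s^2,sc,c^2)\pmod{\pp^3}.
\]
The line $E$ is defined by the ideal $(w)=(w_0,w_1,w_2)$. Modulo $(w)^2$, a nonzero
$q\in\Pi$ gives an element of the kernel of
$\pp/\pp^2\otimes\pp^2/\pp^3\to\pp^3/\pp^4$, and this element is nonzero since $S$
is smooth. The kernel has dimension two, so $\Pi$ has a basis
\begin{equation}\label{eq:pencil}
q_1\equiv z_2w_0-z_1w_1,\qquad q_2\equiv z_2w_1-z_1w_2\pmod{(w)^2}.
\end{equation}
Let $\lambda,\mu\in\Pi^\vee$ be the dual basis. Expand
$f|_C=f_1s+f_2s^2+f_3s^3+\cdots$, where $f_2=(0,0,1,0,0)$, and define a tangent
vector at $P$ by
\[
\delta=q_1(f_2)\,\partial_s+q_2(f_2)\,\partial_c\in T_P .
\]

Put $\eta=\theta z_2\in H^0(S,2H+E)$. Since $\eta\equiv c\pmod{\pp^3}$, its
restriction to $C$ is a regular section of $\OO_C(2)$. As
$H^0(2H+\sum E_i-C)=0$ by Lemma~\ref{lem:lines}, the sections $\eta_1,\dots,\eta_r$
form a basis of $H^0(\OO_C(2))$ modulo quadrics.

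\begin{lem}\label{lem:dominant}
Fix $S$ and let $C$ be general in its linear system. Then $\delta_i\ne0$, and
$([\lambda_i],[\delta_i])_{i}$ is a general point of
$\prod_i\bigl(\PP(\Pi^\vee)\times\PP(T_{P_i})\bigr)$, where $\PP$ denotes the space of
one-dimensional subspaces.
\end{lem}

\begin{proof}
The isomorphism $\pp/\pp^2\simeq\Pi$ sending $s,c$ to $q_1,q_2$ is given by
$l\mapsto c\otimes sl-s\otimes cl$. Up to a scalar it depends only on $S$ and $E$.
Under its transpose, $[\lambda]$ corresponds to $p\in E=\PP(T_P)$, and $\delta$
corresponds to the evaluation of $\Pi$ at a point other than $p$ of the tangent line
to $C$ at $p$.

On the tangent plane $\{w_1=w_2=0\}$ to $S$ at $p$ we have $q_1=w_0(z_2+aw_0)$ and
$q_2=bw_0^2$ with $a,b\in k$. If $p$ lies on no other line of $S$, then $b\ne0$. In
that case $\delta\ne0$, and $[\delta]$ is a nonconstant function of the tangent
direction of $C$ at $p$.

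Finally $C-2\sum E_i=D+F'+3H$ is nef. So $H^0(S,C)$ surjects onto
$\bigoplus_iH^0(\OO_{2E_i}(C))$, and the points $p_i$ and the tangent directions
there are general and independent.
\end{proof}

The next lemma describes the classical Schiffer variation at $p$ to second order.

\begin{lem}\label{lem:schiffer}
Let $A$ be an Artin local $k$-algebra and $y\in A$ with $y^3=0$. There is an
automorphism of $((C\cap O)\setminus p)\times\Spec A$, trivial modulo $\mm$, with the
following property. For every function $\gamma=\sum_{n\ge0}\gamma_ns^n$ regular on
$(C\cap O)\times\Spec A$, it transforms
\[
\gamma+\gamma_1\,y/s+\gamma_2\,y^2/s^2
\]
into a function regular at $p$.
\end{lem}

\begin{proof}
As $s$ is \'etale, there is a unique automorphism, trivial modulo $\mm$, that
transforms $s+y/s$ into $s$. The displayed function has the expansion
$\gamma_0+\sum_{n\ge1}\gamma_n(s^n+(y/s)^n)$. Each $s^n+(y/s)^n$ is a polynomial in
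$s+y/s$ and $y$, homogeneous of degree $n$ if these have degrees $1$ and $2$. So the
expansion is a power series in $s+y/s$.
\end{proof}

\subsection{Local equations of the Hilbert scheme}
Here $C$ need not be linearly normal, and $\eta_1,\dots,\eta_r$ may be any basis of
$H^0(\OO_C(2))$ modulo quadrics. Write $R=\widehat\OO_{\Hilb\PP^4,[C]}=Q/J$, where $Q$
is a power series ring and $J\subset\mm^2$.

The cohomology of $\OO(2)$ on the universal curve is computed, compatibly with base
change, by a complex
\[
\partial:R\otimes H^0(\OO_C(2))\longrightarrow R\otimes H^1(\OO_C(2)),
\qquad \partial\equiv0\pmod\mm .
\]
Quadrics restrict to elements of $\ker\partial$. A complement of $\Pi$ in the space of
quadrics generates a direct summand of the source, and the quotient is free on the
$\eta_i$. We obtain a complex
\[
R\otimes\Pi\overset{U}{\longrightarrow}R^r\overset{V}{\longrightarrow}
R\otimes\Lambda^\vee
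\]
with entries in $\mm$, which computes the cohomology of $\II(2)$. We lift the entries to
$Q$, and write $U_i\in Q\otimes\Pi^\vee$ for the rows of $U$ and
$V_i\in Q\otimes\Lambda^\vee$ for the columns of $V$.

For $\alpha\in H^0(N_C)$ the derivative $\partial_\alpha U$ is the class of $dq(\alpha)$
modulo quadrics, and $\partial_\alpha V_i$ is the obstruction to extending $\eta_i$
along $\alpha$. Similarly, if $V\equiv0\pmod{y^2}$ on a deformation over $k[y]/(y^3)$,
then the coefficient of $y^2$ in $V_i$ is the obstruction to lifting any first order
extension of $\eta_i$ to second order.

\begin{prop}\label{prop:equations}
The ideal $J$ is generated by the $2h$ entries of $VU=\sum_iV_i\otimes U_i$.
\end{prop}

\begin{proof}
Let $J'\subset J$ be the ideal of these entries. For $n\ge2$ consider the small extension
\[
A'=Q/(J'+\mm J+\mm^n)\longrightarrow A=Q/(J+\mm^n),
\]
with kernel $\mathfrak a$. We show that the universal curve $C_A\subset\PP^4_A$ lifts to $A'$.

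Choose an abstract lifting $(C',L')$ of $(C_A,\OO(1))$. The five coordinates have an
obstruction $o\in H^1(\OO_C(1))^5\otimes\mathfrak a$ to lifting to sections of $L'$. Let
$\mathcal D$ be the sheaf of differential operators of order $\le1$ on $\OO_C(1)$, so that
\[
0\longrightarrow\mathcal D\longrightarrow\OO_C(1)^5\longrightarrow N_C\longrightarrow0
\]
is exact. Changing $(C',L')$ by an element of $H^1(\mathcal D)\otimes\mathfrak a$ changes
$o$ by its image. It therefore suffices to show that $o$ vanishes in
$H^1(N_C)\otimes\mathfrak a$. By \eqref{eq:tangent}, this means that $dq(o)=0$ for all $q\in\Pi$.

By the Leibniz rule, $dq(o)$ is the obstruction to lifting $\zeta=q|_{C_A}$ to a section of
$L'^{\otimes2}$. The cohomology of $L'^{\otimes 2}$ is computed by some lifting $\partial'$ of
$\partial\otimes A$, and the obstruction is $\partial'\zeta'$ for any lifting $\zeta'$ of the vector
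$\zeta$. Since $\zeta'$ has entries in $\mm$, this element does not change if $\partial'$ is replaced
by any other lifting of the matrix $\partial\otimes A$. Hence it equals $VU(q)$, which is zero in $A'$.

The lifted curve gives a homomorphism $A=R/\mm^n\to A'$, which is surjective because it is so on
cotangent spaces. Comparing lengths gives $J\subset J'+\mm J+\mm^n$ for all $n$. So $J=J'$ by the
lemmas of Krull and Nakayama.
\end{proof}

\begin{rmk}\label{rmk:short}
If $r=h=1$, then $J=(vu_1,vu_2)\subset(v)$ with $v\in\mm$. So $\dim R\ge e+1$ at every point
of $W$, and $\overline W$ is not an irreducible component. This applies to Example~\ref{ex:main}.
\end{rmk}

\section{Obstructed curves}\label{sec:obstructed}

Throughout this section $C$ is linearly normal and $r,h>0$. It need not be general. Put
\[
Q=k[[t_1,\dots,t_e,x_1,y_1,\dots,x_r,y_r]],\qquad I=(x_i^2,x_iy_i,y_i^3\mid1\le i\le r).
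\]

\subsection{Infinitesimal deformations with poles}

\begin{prop}\label{prop:family}
There is a presentation $R=Q/J$ such that $J\subset I$ and
\[
U_i\equiv x_i\mu_i+y_i\lambda_i\pmod{\mm^2}.
\]
In the coordinates attached to $E_i$, the tangent vector $\partial/\partial y_i$ is given on
$C\setminus p_i$ by $f+y\theta f_2$.
\end{prop}

\begin{proof}
We construct a formal deformation of $C$ over $B=Q/I$. Put $S^\circ=S\setminus\bigcup E_i$, and let
$\NN=T_{\PP^4}|_S/T_S(-\log C)$ be the normal sheaf of the flag $C\subset S$. There are exact sequences
\[
0\to N_S(-C)\to\NN\to N_C\to0,\qquad 0\to N_{C/S}\to\NN\to N_S\to0 .
\]
They show that $H^1(\NN)=0$, that $h^0(\NN)=e$, and that $H^0(\NN)$ injects into $H^0(N_C)$.

By a \emph{deformation with poles} on an open set $O'\subset S$ we mean a pair of embedded
infinitesimal deformations of $O'\cap S^\circ$ and $O'\cap C$, the first containing the second over
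$S^\circ$. By flatness the second is determined by its restriction to $S^\circ$. Such pairs can be
glued. For a small extension with kernel $\mathfrak a$, the group $\Gamma(O',\NN)\otimes\mathfrak a$
acts on the liftings of a given pair. If $O'\subset S^\circ$, any two liftings differ by a unique
element of this group, and liftings exist if moreover $O'$ is affine.

\smallskip
\emph{Step 1: a local model.}
Fix $E=E_i$ and $O=O_i$. Let $A$ be an Artin quotient of $B$, and let $x,y\in A$ be the images of
$x_i,y_i$. A lifting $f_A\in(\pp\otimes A)^5$ of $f$ embeds the flag $(C\cap O\subset O)\times\Spec A$
in $\PP^4_A$. Let $N_A$ and $\NN_A$ be the normal sheaves of the surface and of the flag; they are
flat over $A$. Write $f_A|_C=\sum f_{A,n}s^n$. Let $\xi\in\Gamma(O,N_S(E-C))$ be the section with
$dq_1(\xi)=0$ and $dq_2(\xi)=c$. A \emph{datum} over $A$ consists of such an $f_A$ together with
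\begin{itemize}
\item a lifting $\xi_A\in\Gamma(O,N_A(E-C))\subset\Gamma(O,\NN_A(E))$ of $\xi$, and
\item a section $\nu_A\in\Gamma(O,\NN_A(2E))$ which induces on the curve the rational normal vector
field represented by $f_{A,3}/s$.
\end{itemize}

By the theorem on formal functions, $H^1(O,\mathcal F)=0$ for every vector bundle $\mathcal F$ with
$H^1(\mathcal F|_E)=0$. This applies to $N_S(E-C)$ and $N_S(2E-C)$, which restrict to $\OO_E^2$ and
$\OO_E(-1)^2$. It also applies to $\OO_S$ and to $T_S(-\log C)$, whose restriction is an extension of
$\OO_E(-1)$ by $T_E(-p)$. We conclude:
\begin{enumerate}
\item[(a)] A datum over $k$ exists. Given a datum over $A$ and a small extension $A'\to A$ of quotients
of $B$, every lifting of $f_A$ is part of a lifting of the datum.
\item[(b)] The map $\pp^5=\Gamma(O,\OO_S(1))^5\to\Gamma(O,\NN)$ is surjective.
\end{enumerate}

Given a datum, represent $\xi_A$ and $\nu_A$ locally on $O\setminus E$ by vectors $\tilde\xi,\tilde\nu$
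of five functions, and embed the flag by
\begin{equation}\label{eq:model}
f_A+yf_{A,2}+x\tilde\xi+y^2\tilde\nu .
\end{equation}
Two representatives of a section of $\NN_A$ differ by $\mathsf Df_A$, where $\mathsf D$ is the sum of a
function and a vector field tangent to $C$. Every $b\in(x,y^2)$ annihilates $(x,y)$. So adding
$b\mathsf Df_A$ to \eqref{eq:model} is the same as applying $1+b\mathsf D$ to it, which does not change
the image flag. Thus \eqref{eq:model} defines a deformation of the flag on $O\setminus E$.

For the same reason, the deformed curve is the image of
\[
s^{-1}\bigl(f_A|_C+yf_{A,2}+y^2f_{A,3}/s\bigr).
\]
By Lemma~\ref{lem:schiffer}, applied to $\gamma=s^{-1}f_A|_C$, it extends to a deformation of $C\cap O$.
So a datum defines a deformation with poles on $O$.

In the situation of (a), the last three terms of \eqref{eq:model} over $A'$ depend only on the datum over
$A$, because $\mm\mathfrak a=0$. Hence changing $f_{A'}$ by $v\in\pp^5\otimes\mathfrak a$ changes the
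lifted deformation by the class of $v$. By (b), \emph{the liftings defined by data are stable under
$\Gamma(O,\NN)\otimes\mathfrak a$.}

\smallskip
\emph{Step 2: first order.}
We define a deformation of the flag on $S^\circ$ over $B/\mm^2$ by assigning sections of $\NN|_{S^\circ}$
to the coordinates. To the $t_j$ we assign a basis of $H^0(S,\NN)$. To $x_i$ we assign a global section of
$\NN(E_i)$ with the same polar part as $\xi_i$, which exists since $H^1(\NN)=0$. To $y_i$ we assign the
class of $\theta f_2$, in the coordinates attached to $E_i$. By (a) and (b), this deformation is defined
by a datum on each $O_i$. In particular it is a deformation with poles on $S$.

By \eqref{eq:pencil}, the values of $(dq_1,dq_2)$ on the three kinds of sections are $(0,0)$, $(0,\eta_i)$
and $(\eta_i,0)$ modulo quadrics. This gives the stated linear part of $U$. With \eqref{eq:tangent}, it also
shows that the $e+2r$ sections induce a basis of $H^0(N_C)$.

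\smallskip
\emph{Step 3: all orders.}
Let $A'\to A$ be a small extension of quotients of $B$. Suppose that we have a deformation with poles on $S$
over $A$, defined by a datum on each $O_i$. Cover $S$ by the $O_i$ and by affine open subsets of $S^\circ$.
Choose a lifting on each member of the cover, using (a) on the $O_i$. All pairwise intersections lie in
$S^\circ$, so the differences form a $1$-cocycle of $\NN\otimes\mathfrak a$. It is a coboundary, and after
correction the liftings glue. By Step~1 they are still defined by data on the $O_i$.

In the limit we obtain a homomorphism $R\to B$ which is bijective on cotangent spaces. It is surjective, and
lifting the variables to $R$ gives the required presentation.
\end{proof}

\subsection{Obstructions}
We keep this presentation. Let $S'$ be the surface obtained by contracting all $E_i$. The divisor $D$ of
Lemma~\ref{lem:lines} comes from $S'$, and $\Lambda=H^0(S',D)$. After trivializing $\OO_{S'}(D)$ near $P_i$,
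define $\eps_i,\eps_i'\in\Lambda^\vee$ by
\[
\eps_i(\sigma)=\sigma(P_i),\qquad \eps_i'(\sigma)=\delta_i(\sigma).
\]

Fix $E=E_i$. Let $Y$ be the total space of $\OO_{\PP^4}(2)$, whose fibre coordinate we also call $\eta$, and
embed $C$ in $Y$ by the section $\eta$. With $N'=N_{C/Y}$ we have an exact sequence
\begin{equation}\label{eq:Nprime}
0\longrightarrow\OO_C(2)\longrightarrow N'\longrightarrow N_C\longrightarrow0 .
\end{equation}
Up to sign, its coboundary map sends $\alpha$ to $\partial_\alpha V_i$.

For $j=0,1,2$, choose a quadric $\Delta_j$ restricting to $\theta w_j$ on $S$. Then
$(\Delta_0,\Delta_1,\Delta_2)\equiv(z_1^2,z_1z_2,z_2^2)$ modulo $(w)$, and $G_j=\eta w_j-z_2\Delta_j$
vanishes on $C\subset Y$. Hence $\varphi_j=dG_j/w_j$ is a rational splitting $N'\dashrightarrow\OO_C(2)$ of
\eqref{eq:Nprime}. Let $S_j\subset S$ be the open set where $w_j$ generates $\OO_S(H-E)$. These sets cover
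$S$, and $E\cap S_0=\{z_1\ne0\}\ni p$, $E\cap S_2=\{z_2\neq0\}$.

The cubic $w_j\Delta_l-w_l\Delta_j$ vanishes on $S$, so it is a unique combination of $q_1,q_2$ with linear
coefficients. Thus
\[
\frac{G_j}{w_j}-\frac{G_l}{w_l}=\frac{z_2(w_j\Delta_l-w_l\Delta_j)}{w_jw_l}
=\kappa^1_{jl}q_1+\kappa^2_{jl}q_2 ,
\]
where $\kappa=(\kappa^1,\kappa^2)$ restricts to a $1$-cocycle of $\OO_S(2E)^2$, and
$\varphi_j-\varphi_l=\kappa_{jl}\cdot dq$ on $C$. By \eqref{eq:pencil} we have
$w_0\Delta_2-w_2\Delta_0\equiv z_2q_1+z_1q_2\pmod{(w)^2}$. Writing local sections of $\OO_E(nE)$ as
homogeneous rational functions of degree $-n$ in $s,c$, we get
\begin{equation}\label{eq:kappa}
\kappa_{02}|_E=\Bigl(\frac1{s^2},\ \frac1{sc}\Bigr).
\end{equation}
So $\kappa^2|_E$ generates $H^1(\OO_E(2E))$, while $\kappa^1|_E$ is a coboundary. Since $H^1(\OO_S(E))=0$,
the cocycle $\kappa^1$ is a coboundary on $S$.

\begin{lem}[{cf.\ \cite[\S4.2]{Nasu25}}]\label{lem:linear}
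$V_i\equiv a_ix_i\eps_i\pmod{\mm^2}$ for some $a_i\in k^*$.
\end{lem}

\begin{proof}
Every element of $\Lambda$ vanishes twice at $p$ as a section of $K_C(-2)$, so
$H^1(\OO_C(2))\simeq H^1(\OO_C(2)(2p))$. Let $\alpha$ be a coordinate tangent vector and $\beta=dq(\alpha)$.
Lift $\alpha$ over $C\cap S_j$ to the kernel of $\varphi_j$; this lifting has at most a simple pole at $p$,
in the direction of $\OO_C(2)$. Comparing these liftings gives
\[
\partial_\alpha V_i=\pm\,\kappa|_C\cup\beta=\pm\,\kappa^2|_C\cup\beta_2
\quad\text{in }H^1(\OO_C(2)(2p)).
\]
Put $L=2H+\sum_{j\ne i}E_j$. Sections of $\OO_S(L)$ contribute nothing to this product, as $L+2E$ is nef.
By Step~2 above, $\beta_2$ is the restriction of such a section unless $\alpha=\partial/\partial x_i$, in
which case $\beta_2-\eta$ is. It remains to compute $\kappa^2|_C\cup\eta$.

Let $\partial_C$ and $\partial_E$ be the coboundary maps of the restriction sequences to $C$ and $E$. The
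class $\partial_C\eta\in H^1(S,2H-C)$ is nonzero, and it vanishes in $H^1(S,2H+E-C)$. So it equals
$\partial_E(u)$ for a nonzero section $u$ of the trivial bundle $\OO_E(2H+E-C)$. Hence
\[
\partial_C(\kappa^2|_C\cup\eta)=\pm\,\partial_E(\kappa^2|_E\cup u)\quad\text{in }H^2(S,2H+2E-C).
\]
This group is dual to $H^0(S,C-3H-2E)=\Lambda$, and $\partial_C,\partial_E$ are dual to the restrictions to
$C$ and $E$. Since $\kappa^2|_E\cup u$ generates $H^1(\OO_E(-2))$, our class is a nonzero multiple of $\eps_i$.
\end{proof}

\begin{lem}\label{lem:quadratic}
The coefficient of $y_i^2$ in $V_i$ is $a_i'\eps_i'+a_i''\eps_i$ for some $a_i'\in k^*$ and $a_i''\in k$.
\end{lem}

\begin{proof}
Call this coefficient $v$. Let $\sigma\in H^0(S,D)$ vanish at $P$, and write
$\sigma\equiv\sigma_1s+\sigma_2c\pmod{\pp^2}$. We must show that $\langle v,\sigma\rangle$ is a fixed nonzero
multiple of $\delta(\sigma)$.

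We first lift $\sigma$ to a section $\omega$ of $N'^\vee\otimes K_C$. The cocycle $\sigma\kappa$ takes values in
$\OO_S(D+E)^2$, and $H^1(D+E)=0$ because $H^1(D)=0$ and $(D+E).E=-1$. Write $\sigma\kappa_{jl}=\tau_l-\tau_j$.
As $H^0(\OO_E(-1))=0$, the restriction of this splitting to $E$ is unique, and \eqref{eq:kappa} gives
\[
\tau_0|_E=-\Bigl(\frac{\sigma_1}s+\frac{\sigma_2c}{s^2},\ \frac{\sigma_2}s\Bigr),\qquad
\tau_2|_E=\Bigl(0,\ \frac{\sigma_1}c\Bigr).
\]
The expressions $\sigma\varphi_j+\tau_j\cdot dq$ agree on overlaps, and $\sigma\varphi_j$ is regular on
$C\cap S_j$. Multiply them by an equation of the fixed part of $|C-3H|$, which vanishes exactly twice at $p$.
We obtain $\omega\in H^0(N'^\vee\otimes K_C)$, whose restriction to $\OO_C(2)\subset N'$ is $\sigma$. Near $p$,
\begin{equation}\label{eq:omega}
\omega=-u\,s\,\bigl(\sigma_1\,dq_1+\sigma_2\,dq_2+O(s)\bigr)\,ds ,
\end{equation}
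where $u\in k^*$ does not depend on $\sigma$.

Next write $\eta|_C=bs^3+\cdots$, and deform $C\setminus p$ in $Y$ over $k[y]/(y^3)$ by
\begin{equation}\label{eq:arc}
(f+y\theta f_2,\ \eta+yb\,\theta z_1).
\end{equation}
Near $p$ the curve $C\subset Y$ has the regular parametrization $\gamma=(f/s,\eta/s^2)=\sum\gamma_ns^n$. Since
$z_1|_C=s+O(s^3)$, the same rescaling turns \eqref{eq:arc} into $\gamma+y\rho+y\gamma_1/s$ with
$\rho=\sum\rho_ns^n$ regular. By Lemma~\ref{lem:schiffer}, applied to $\gamma+y\rho$, this deformation extends
over $p$ once we add
\[
y^2\bigl(\gamma_2/s^2+\rho_1/s\bigr).
\]
So \eqref{eq:arc} defines a first order deformation of $C$ in $Y$ lifting $\partial/\partial y_i$. Its primary
obstruction in $H^1(N')$ is represented, up to sign, by the polar part $\gamma_2/s^2+\rho_1/s$ at $p$.

The same obstruction can be computed from the deformation of $C$ in $\PP^4$ over $k[y_i]/(y_i^3)$ given by
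Proposition~\ref{prop:family}, together with local liftings of the section $\eta$. On that deformation
$V\equiv0\pmod{y_i^2}$ by Lemma~\ref{lem:linear}. Hence the obstruction is the image of
$\pm v\in H^1(\OO_C(2))$. Pairing with $\omega$ and using \eqref{eq:omega}, we find
\[
\pm\langle v,\sigma\rangle=\Res_p\,\omega\bigl(\gamma_2/s^2+\rho_1/s\bigr)
=-u\sum_{j=1}^2\sigma_j\,(dq_j)_{f_1}(f_3).
\]
The coefficient of $s^2$ in $q_j(f_1+f_2s+f_3s^2+\cdots)=0$ gives $(dq_j)_{f_1}(f_3)=-q_j(f_2)$. So the right
hand side is $u\,\delta(\sigma)$.
\end{proof}

From now on we absorb the constants, writing $\eps_i$ for $a_i\eps_i$ and $\eps_i'$ for
$a_i'\eps_i'+a_i''\eps_i$. Define a linear map $\Psi:k^{3r}\to\Lambda^\vee\otimes\Pi^\vee$ by
\[
\Psi(X,Z,Y)=\sum_{i=1}^r\bigl(X_i\,\eps_i\otimes\mu_i+Z_i\,\eps_i\otimes\lambda_i
+Y_i\,\eps_i'\otimes\lambda_i\bigr).
\]

\begin{thm}\label{thm:local}
We have $R=Q/J$ with $J\subset I$, and $J$ has $2h$ generators which are congruent modulo $\mm I$ to the
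components of $\Psi$ evaluated at
\[
X_i=x_i^2,\qquad Z_i=x_iy_i,\qquad Y_i=y_i^3 .
\]
\end{thm}

\begin{proof}
The entries of $\sum V_i\otimes U_i$ generate $J$ and lie in $I$, by Propositions~\ref{prop:equations} and
\ref{prop:family}. Their classes modulo $\mm I$ are determined by the coefficients of $x_i^2$, $x_iy_i$ and
$y_i^3$. These are given by the linear part of $U$ and by Lemmas~\ref{lem:linear} and \ref{lem:quadratic}. For
$y_i^3$, note that on the $y_i$-axis both $V$ and the $U_j$ with $j\ne i$ vanish modulo $y_i^2$.
\end{proof}

\begin{rmk}\label{rmk:correction}
For $r=1$ and general $C$, it is claimed in \cite[Theorem~4.4\,(2)]{Nasu25} that every first order deformation
not tangent to $W$ has nonzero primary obstruction. The vector $\partial/\partial y_1$ is a counterexample. The
last step of the proof there pairs a nonzero class in $H^1(\OO_E(-3))$, depending on the deformation, with the
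section of $\OO_E(1)$ vanishing at $p$, and appeals to the generality of $p$. But for every $p$ a
one-dimensional space of classes pairs to zero.
\end{rmk}

\section{Non-reduced and embedded components}\label{sec:components}

\subsection{General position}

\begin{lem}\label{lem:general}
Let $C$ be general in $W$ and linearly normal, with $r,h>0$.
\begin{enumerate}
\item If $h\ge r$, then $\eps_1,\dots,\eps_r$ are linearly independent.
\item If $2h\ge3r$, then $\Psi$ is injective.
\item Let $L\subset k^{3r}$ be a subspace defined by the vanishing of one of $X_i,Y_i$ for each $i$. Then
$\Psi|_L$ has rank $2h$ if $h<r$, and rank at least $2h-1$ if $h=r$.
\item Let $h=r+1$ and $3\le r\le5$. Then $\Psi$ is surjective. Choose $j\ge0$ distinct indices $i$, and one of
$X_i,Y_i$ for each. The quotient of the polynomial ring of $\ker\Psi$ by these $j$ linear forms and by
$X_1Y_1,\dots,X_rY_r$ has Hilbert function
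\[
(1),\quad(1,1),\quad(1,2),\quad(1,3,1)
\]
according as $r-2-j$ is $\le0$, $1$, $2$, $3$.
\end{enumerate}
\end{lem}

\begin{proof}
These are open conditions on $(\eps_i,\eps_i',\lambda_i,\mu_i)$, since they are lower bounds on ranks. They are
invariant under $GL(\Lambda)\times GL(\Pi)$. They are also unaffected by rescaling the vectors, or by adding a
multiple of $\eps_i$ to $\eps_i'$ or of $\lambda_i$ to $\mu_i$. We can move the points $P_i$ on $S'$ without leaving
$W$. So by Lemma~\ref{lem:dominant} it suffices to verify the conditions for general points $P_i\in S'$, general
tangent vectors $\delta_i$ and general $\lambda_i\in k^2$.

Take an integral curve on $S'$ contained in no member of $|D|$, and a local parameter $u$ at a general point of
it. In characteristic zero, $\Lambda$ has a basis whose restrictions are $u^n+O(u^{n+1})$, $0\le n<h$. Fix
distinct $u_1,\dots,u_r\in k$. Put $P_i$ at $u=\epsilon u_i$, for a formal parameter $\epsilon$, and take $\delta_i$
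tangent to the curve. Rescaling the basis and letting $\epsilon\to0$, we reduce to the following model: $\Lambda$ is
the space of polynomials in $u$ of degree $<h$, and $\eps_i,\eps_i'$ are the value and the derivative at $u_i$.
Now (1) is clear.

Take $\lambda_i=(1,l_i)$ and $\mu_i=(0,1)$, with $l_i$ to be chosen. The value of $\Psi(X,Z,Y)$ on a pair of
polynomials $(\sigma_1,\sigma_2)$ is
\[
\sum_i\bigl(X_i\sigma_2+Z_i(\sigma_1+l_i\sigma_2)+Y_i(\sigma_1'+l_i\sigma_2')\bigr)(u_i).
\]
Put $\phi=\prod(u-u_i)$.

For (2) take $l_i=u_i^{h-r}$. On $(\phi g_1,\phi g_2)$ the value is
$\sum Y_i\phi'(u_i)(g_1+u^{h-r}g_2)(u_i)$. Here $g_1+u^{h-r}g_2$ is an arbitrary polynomial of degree $<2(h-r)$,
and $2(h-r)\ge r$. So $Y=0$ on $\ker\Psi$, and then $X=Z=0$ by (1).

For (3) and (4) take $l_i=u_i$, and put $\psi=\sigma_1+u\sigma_2$, of degree $\le h$. The value becomes
\begin{equation}\label{eq:value}
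\sum_i\bigl((X_i-Y_i)\,\sigma_2(u_i)+Z_i\,\psi(u_i)+Y_i\,\psi'(u_i)\bigr).
\end{equation}
If a pair annihilates $\Psi(L)$, then $\psi$ vanishes at all $u_i$, and each $\sigma_2(u_i)$ is either $0$ or
$\psi'(u_i)$, as prescribed by $L$. For $h\le r$ the pair is thus determined by $\psi$. We have $\psi=0$ if $h<r$,
and $\psi\in k\phi$ if $h=r$. This proves (3).

Let $h=r+1$. Taking $\psi=0$ and $\deg\sigma_2<r$ in \eqref{eq:value} shows that $X_i=Y_i$ on $\ker\Psi$. The
$\psi$ of degree $<r$ then determine $Z$ in terms of $Y$, and $\psi=\phi,u\phi$ give the remaining equations
\[
\sum\phi'(u_i)Y_i=\sum u_i\phi'(u_i)Y_i=0 .
\]
So $\ker\Psi$ has dimension $r-2$, the map $\Psi$ is surjective, and any $r-2$ of the $Y_i$ are coordinates on
$\ker\Psi$. Put $n=r-2-j$. The quotient in (4) is $k$ if $n\le0$. Otherwise it is a polynomial ring in $n$
variables modulo the squares of $n+2$ linear forms, any $n$ of which are independent. The cases $n=1,2$ are
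immediate. For $n=3$, apolarity identifies the duals of its parts of degree $2$ and $3$ with the conics through,
and the cubics singular at, five points of $\PP^2$ with no three collinear. There is one such conic and no such cubic.
\end{proof}

\subsection{Non-reduced components}
We use a bar to denote reduction modulo $t_1,\dots,t_e$, so that $\bar R=k[[x,y]]/\bar J$.

\begin{lem}\label{lem:sporadic}
In the situation of Lemma~\ref{lem:general}\,(4), the ring $\bar R$ has length $65$, $270$, $1148$ for $r=3,4,5$.
\end{lem}

\begin{proof}
Give $x_i$ weight $3$ and $y_i$ weight $2$, and take initial forms of lowest weight. Elements of $\mm\bar I$ have
weight at least $7$. By Theorem~\ref{thm:local} and Lemma~\ref{lem:general}\,(1),\,(4), the ideal $\bar J$ has
generators with initial forms
\begin{equation}\label{eq:initial}
x_1y_1,\dots,x_ry_r,\quad \ell_1,\dots,\ell_{r+2}.
\end{equation}
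Here the $\ell_n$ are independent linear forms in $X_i=x_i^2$ and $Y_i=y_i^3$, and $\ker\Psi$ projects
isomorphically onto their common zeros. Let $J^*\subset k[x,y]$ be the ideal generated by \eqref{eq:initial}. It is
contained in $I^*=\bar I\cap k[x,y]$.

As a $k[X,Y]$-module,
\[
k[x,y]/(x_iy_i)_i=\bigoplus_M M\cdot A_M ,
\]
where $M$ runs over the $4^r$ monomials $\prod M_i$ with $M_i\in\{1,x_i,y_i,y_i^2\}$. The ring $A_M$ is the quotient
of $k[X,Y]/(X_iY_i)_i$ by $Y_i$ whenever $M_i=x_i$, and by $X_i$ whenever $M_i\in\{y_i,y_i^2\}$. Let $j$ be the
number of $i$ with $M_i\neq1$. There are $3^j\binom rj$ such monomials, of weights between $2j$ and $4j$. The
Hilbert function of $A_M/(\ell)$ is given by Lemma~\ref{lem:general}\,(4). Therefore
\[
\dim I^*/J^*=
\begin{cases}
1&(r=3),\\
2+12=14&(r=4),\\
4+15\cdot2+90=124&(r=5),
\end{cases}
\]
and $I^*/J^*$ lies in weights $\le4r-6$. Adding $4^r$ gives the three numbers of the lemma. It remains to show that
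$J^*$ is the full initial ideal of $\bar J$. In weights $>4r-6$ this follows from $\bar J\subset\bar I$.

We claim that every syzygy of weight $<4r-6$ among the forms \eqref{eq:initial} is a combination of Koszul
syzygies. As the $x_iy_i$ form a regular sequence, the first Koszul homology is $\bigoplus_MM\cdot H_1(\ell;A_M)$.
Consider its part of degree one in $X,Y$. It vanishes if $j\le r-2$, since the $\ell_n$ are then independent in
$A_M$. If $j\ge r-1$, it has weight at least $2(r-1)+6\ge4r-6$. In degree at least two, a weight $<4r-6$ occurs only
for $r=5$, $M=1$ and degree two. Both $(\ell_n)$ and $(X_iY_i)$ are regular sequences in $k[X,Y]$, so this part of
the homology is the space of linear relations among the five quadrics $X_iY_i$ on $\ker\Psi$. It is zero because the
Hilbert function is $(1,3,1)$. This proves the claim.

Now let $\chi\in\bar J$ have initial weight $\le4r-6$. Write $\chi$ as a combination of the generators so that the
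least weight of a summand is as large as possible. If this were less than the weight of $\chi$, the lowest terms
would form a syzygy of weight $<4r-6$. Subtracting the corresponding Koszul relations among the generators would
raise the least weight, a contradiction. So the initial form of $\chi$ lies in $J^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}, sufficiency and multiplicities]
If $r=0$, then $J=0$ by Proposition~\ref{prop:equations}, and $R$ is regular of dimension $e$ by
\eqref{eq:tangent}. Suppose that $r>0$, that $C$ is linearly normal and that $g\ge2d-11$. Then $h\ge r+1$ by
\eqref{eq:RR}, and $r\le5$ by Lemma~\ref{lem:lines}.

If $2h\ge3r$, then $\Psi$ is injective, so $J+\mm I=I$ by Theorem~\ref{thm:local}. Hence $J=I$. Thus $\dim R=e$,
and $\overline W$ is a component of multiplicity $4^r$ with the stated local ring.

If $2h<3r$, then $(r,h)$ is one of $(3,4)$, $(4,5)$, $(5,6)$, $(5,7)$. The last pair is impossible: $r=5$ forces
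$S'=\PP^2$, and no line bundle on $\PP^2$ has exactly seven independent sections. The others are the three
exceptional cases. By Lemma~\ref{lem:sporadic} we have $\dim R=e$, so $\overline W$ is a component. At the general
point $[C]$ the Hilbert scheme is Cohen--Macaulay with smooth reduction. So $R_{\red}=Q/(x,y)=k[[t]]$, and $R$ is
finite and free over $k[[t]]$. The multiplicity is its rank, which is the length of $\bar R$.
\end{proof}

\subsection{Families which are not components}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
We always have $\dim R\ge\chi(N_C)=5d+1-g$, with equality if $h=0$ by \eqref{eq:tangent}. So we may assume
$0<h\le r$.

The ideal $\mathfrak b=I\bar R$ is $\mm$-primary, so its fibre cone $\bigoplus\mathfrak b^n/\mm\mathfrak b^n$ has
dimension $\dim\bar R$. By Theorem~\ref{thm:local} and the identity $x_i^2\cdot y_i^3=y_i(x_iy_i)^2$, the fibre cone
is a quotient of $k[X,Z,Y]/(\Psi,X_1Y_1,\dots,X_rY_r)$. Lemma~\ref{lem:general}\,(3) now gives
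$\dim\bar R\le2(r-h)$ if $h<r$, and $\dim\bar R\le1$ if $h=r$. Since $\dim R\le e+\dim\bar R$ and
$e+2(r-h)=5d+1-g$, this proves (1) and the upper bound in (2).

Let $h=r$, and suppose that $\overline W$ is a component. Then $R_{\red}=k[[t]]$ as above, so $\bar J$ is
$\mm$-primary. The entries of $U$ are coordinates on $k[[x,y]]$. We may therefore define a homomorphism
$k[[x,y]]\to k[[u,v_1,\dots,v_r]]$ by
\[
U_i\longmapsto v_i(\lambda_1+u\mu_1).
\]
The image of $\bar J$ generates the ideal $(g_1,\dots,g_r)$, where $\sum v_iV_i=\sum g_i\eps_i$; here the $\eps_i$
are a basis of $\Lambda^\vee$ by Lemma~\ref{lem:general}\,(1). By Lemma~\ref{lem:linear},
\[
g_i\equiv n_i(u)\,v_i^2\pmod{(v)^3},
\]
where $n_i(u)$ is the $\mu_i$-coordinate of $\lambda_1+u\mu_1$ in the basis $\lambda_i,\mu_i$. Each $n_i$ is a nonzero
polynomial, and $n_1=u$.

The ideal $(g)$ contains a power of $(v)$. So $k[[u,v]]/(g)$ is a complete intersection which is finite, and hence
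free, over $k[[u]]$. Recall that $r$ power series of order $\ge2$ in $r$ variables generate an ideal of colength
$\ge2^r$, with equality if and only if their quadratic parts have no nontrivial common zero
(cf.\ \cite[\S12.4]{Fulton}). The generic fibre therefore has length $2^r$, while the special fibre has greater length.
This contradiction proves (2).

For (3), the ideal is $J=v\cdot(u_1,u_2)$, where $V=(v)$ and $U=(u_1,u_2)$. Both $U$ and $V$ vanish on $\overline W$,
because the cohomology of $\II(2)$ is constant on $W$ near $[C]$. The locus $u_1=u_2=0$ is smooth of dimension $e$, so
it is the germ of $\overline W$, and $v\in(u_1,u_2)$. By Lemma~\ref{lem:linear}, $v$ has nonzero linear part. We can thus
choose new coordinates with $v=x$ and $(u_1,u_2)=(x,y)$, and then $J=(x^2,xy)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}, necessity]
Suppose that $\overline W$ is a component and $r>0$. Then $e\ge5d+1-g$, that is, $g\ge2d-12$. Hence $h\ge r>0$. By
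Theorem~\ref{thm:main2}\,(2) it suffices to show that $C$ is linearly normal. This is
\cite[Theorem~4.8\,(3)]{Nasu25}, which follows an idea of Ellia \cite{Ellia}; we include a short argument.

Otherwise $C$ is disjoint from a line $E$, by Lemma~\ref{lem:lines}. A section $\theta\in H^0(S,H+E)$ without zeros on
$E$ restricts to a section of $\OO_C(1)$. Choose $q\in\Pi$ and $a\in k^5$ such that the linear form $\partial_aq$ is
nonzero on $E$. Let $f$ be the vector of homogeneous coordinates, and let $C_t$ be the image of $C$ under $f+t\theta a$.
Since $C-3H$ is effective, $d\ge12$ and $H^0(2H+E-C)=0$. So $\theta\,\partial_aq|_C$ is not the restriction of a quadric,
and $U\ne0$ on this family. Thus $h^0(\II_{C_t}(2))<2$ for general $t$, and $C_t\notin\overline W$. As $C$ is general in
$W$, this is a contradiction.
\end{proof}

\begin{ex}
The families in Theorem~\ref{thm:main2}\,(3) are those with $r=1$ and $D=0$. Their standard coordinates are
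\begin{gather*}
(9;3,3,3,3,1),\quad(9;3,3,3,2,1),\quad(9;3,3,2,2,1),\\
(9;3,2,2,2,1),\quad(10;4,4,2,2,1),\quad(9;2,2,2,2,1).
\end{gather*}
Table~\ref{table} shows that the three exceptional multiplicities occur. Its second row is the family left undecided in
\cite[Table~1]{Nasu25}.
\end{ex}

\begin{table}[ht]
\caption{Some maximal families in $\Hilb\PP^4$}\label{table}
\begin{tabular}{|c|c|c|l|}
\hline
$(d,g)$&$(a;b_1,\dots,b_5)$&$(r,h)$&$\overline W$\\
\hline
$(14,16)$&$(9;3,3,3,3,1)$&$(1,1)$&embedded component\\
$(18,24)$&$(10;4,3,3,1,1)$&$(2,2)$&codimension one in a component\\
$(16,21)$&$(10;4,3,3,3,1)$&$(1,2)$&component of multiplicity $4$\\
$(19,27)$&$(10;3,3,3,1,1)$&$(2,3)$&component of multiplicity $16$\\
$(22,33)$&$(11;4,4,1,1,1)$&$(3,4)$&component of multiplicity $65$\\
$(25,39)$&$(11;4,1,1,1,1)$&$(4,5)$&component of multiplicity $270$\\
$(28,45)$&$(11;1,1,1,1,1)$&$(5,6)$&component of multiplicity $1148$\\
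$(31,55)$&$(12;1,1,1,1,1)$&$(5,10)$&component of multiplicity $1024$\\
\hline
\end{tabular}
\end{table}

\subsection{Del Pezzo surfaces of higher degree}\label{subsec:higher}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
By \cite[Lemma~2.3]{Nasu25}, at every pair consisting of a smooth connected curve and a smooth anticanonical del Pezzo
surface in $\PP^n$ containing it, we have $H^1(\NN)=0$, and the Hilbert-flag scheme is smooth of dimension $d+g+n^2+9$.
Since $S$ is cut out by quadrics, $N_S$ embeds in a sum of copies of $\OO_S(2)$. As $d>2n+1$, we get $H^0(N_S(-C))=0$ and
$H^0(N_S(E-C))=0$ for every line $E$. So the $S$-maximal family has dimension $d+g+n^2+9$, and $h^0(N_C)$ exceeds this
number by $h^1(N_S(-C))$.

The bundle $N_S|_E$ has rank $n-2$ and degree $n$. If $C.E=1$, then
\[
h^1(N_S(-C))\ge h^0(N_S(E-C)|_E)\ge\chi(N_S|_E\otimes\OO_E(-2))=2 .
\]
The same holds for the general member of the family. It remains to show that the family is a component.

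Project from $n-4$ general points of $C$. At each step the centre lies on no line of the surface. So we obtain a
linearly normal curve $C'$ of degree $d'=d-n+4>8$ on a smooth quartic del Pezzo surface, and $g\ge2d'-11$. Moving $C'$ in
its maximal family $W'$ and contracting the exceptional lines again moves $C$ in its $S$-maximal family. So we may assume
that $C'$ is general in $W'$. By Theorem~\ref{thm:main1}, all curves near $C'$ belong to $W'$.

Let $C_t\subset\PP^n$ be near $C$, and project it from $n-4$ points $o_j\in C_t$ near the original centres. The image
$C_t'$ lies on a smooth quartic del Pezzo surface $S_t'$. Since $h^0(\OO_{C_t'}(1)(o_j))\ge6>h^0(\OO_{C'_t}(1))$, each
$o_j$ is a base point of $|K_{C_t'}(-1)|$. This system is cut out by $|C_t'-2H|$. By Lemma~\ref{lem:lines}, its base points
are the points $C_t'\cap E_i$. So the $o_j$ lie on $n-4$ disjoint lines, each meeting $C_t'$ once.

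Contracting these lines gives a del Pezzo surface of degree $n$ whose anticanonical bundle restricts to $\OO_{C_t}(1)$.
As $C_t$ is linearly normal, it lies on an anticanonical model of this surface in $\PP^n$. Thus a neighbourhood of $[C]$ is
covered by the image of the Hilbert-flag scheme of such pairs, and $\dim_{[C]}\Hilb\PP^n\le d+g+n^2+9$.
\end{proof}

\end{document}
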